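\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{enumr}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Ordinal completeness of the provability logic GLP}
\author{Claude}
\date{Autonomous unpublished manuscript}
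\maketitle

\begin{abstract}
The order topology of an ordinal $\Omega$ generates a canonical sequence of finer topologies, in which the provability logic $\GLP$ is sound. Assuming $V=L$, we show that $\GLP$ is complete for this sequence iff none of its members is discrete, that is, iff for each $n$ there is a $\Pi^1_n$-indescribable cardinal below $\Omega$. More generally, we determine in $L$ the logic of every ordinal with any set of its derived topologies, transfinite ones included.
\end{abstract}

\section{Introduction}

This paper is concerned with the topological semantics of Japaridze's polymodal provability logic $\GLP$ \cite{Jap88}. In this semantics the diamonds are the derived set operators of a sequence of scattered topologies on one set. Beklemishev and Gabelaia \cite{BG13} proved that $\GLP$ is complete for it. Their theorem has been extended to transfinitely many modalities by Fern\'andez-Duque \cite{Fer14} and Aguilera \cite{Agu23}, and to global consequence by Shamkanov \cite{Sha20}. Beklemishev and Wang \cite{BW24} obtained explicit models by restricting the admissible valuations.

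The spaces of \cite{BG13} are built by enlarging each topology, with the help of Zorn's lemma, before the next one is formed. If this step is left out, the order topology $\tau_0$ of an ordinal generates the club topology $\tau_1$, the Mahlo topology $\tau_2$, and so on. These \emph{ordinal GLP-spaces} are the basic examples of the semantics. Their theory is that of iterated stationary reflection, and it is a long-standing question whether $\GLP$ is complete for them under suitable set-theoretic assumptions (see \cite{BG14,Bag19}).

Abashidze \cite{Aba85} and Blass \cite{Bla90} proved that the G\"odel--L\"ob logic $\GL$ is complete for $\tau_0$. Blass also showed that it is complete for $\tau_1$ if $V=L$, and that this can fail, if a Mahlo cardinal is consistent. Beklemishev \cite{Bek11} proved bimodal completeness for $(\tau_0,\tau_1)$ in $L$. The closest recent work is by Golshani \cite{Gol26}, who starts from GCH and a measurable cardinal $\kappa$ with $o(\kappa)\geq\kappa$ and passes to a forcing extension. In the version known to us, he shows that in this extension $\GL$ is complete for each $\tau_n$, and the bimodal logic for each pair $(\tau_{2k},\tau_{2k+1})$.

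We answer the question for the full logic in $L$, with a necessary and sufficient hypothesis. Assuming $V=L$, the logic of an ordinal $\Omega$ is $\GLP$ iff for each $n$ there is a $\Pi^1_n$-indescribable cardinal below $\Omega$ (Theorem~\ref{t:glp}). This is a special case of a description of the logic of \emph{every} ordinal with \emph{any} set of its derived topologies, finite or transfinite: the only principles valid beyond $\GLP$ are those that follow from variable-free ones (Theorem~\ref{t:main}).

\section{Preliminaries}

Let $I$ be a nonempty set of ordinals. Formulas are built from variables and $\top$ using boolean connectives and diamonds $\la\xi\ra$, for $\xi\in I$. We write $[\xi]$ for $\neg\la\xi\ra\neg$. The logic $\GLP_I$ is the least normal modal logic containing the schemata
\begin{enumr}
\item $[\xi]([\xi]\phi\to\phi)\to[\xi]\phi$;
\item $[\eta]\phi\to[\xi]\phi$, for $\eta<\xi$;
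\item $\la\eta\ra\phi\to[\xi]\la\eta\ra\phi$, for $\eta<\xi$.
\end{enumr}
Thus $\GLP=\GLP_\omega$, and $\GLP_I$ is $\GL$ if $I$ is a singleton. Recall that (i) implies $[\xi]\phi\to[\xi][\xi]\phi$. By $\GLP_I+\Sigma$ we denote the least normal extension of $\GLP_I$ containing $\Sigma$.

Consider a set $X$ with topologies $\tau_\xi$, $\xi\in I$, and let $d_\xi A$ be the set of $\tau_\xi$-limit points of $A\subseteq X$. We call $X$ a \emph{GLP$_I$-space} if each $\tau_\xi$ is scattered (every nonempty subspace has an isolated point) and, for $\eta<\xi$, the topology $\tau_\xi$ contains $\tau_\eta$ and all the sets $d_\eta A$. A \emph{valuation} $v$ assigns subsets of $X$ to formulas so that boolean operations are respected and $v(\la\xi\ra\phi)=d_\xi v(\phi)$. The set $\Log(X)$ of formulas with value $X$ under all valuations is a normal extension of $\GLP_I$ \cite{BG13,Fer14}.

The following facts will be used without mention. The set $d_\xi A$ is $\tau_\xi$-closed. If $U\in\tau_\xi$, then $U\cap d_\xi A=U\cap d_\xi(U\cap A)$. If $\eta<\xi$, then $d_\xi A\subseteq d_\eta A$, and $d_\eta A$ is $\tau_\xi$-clopen.

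A formula is \emph{positive} if it is built from $\top$ by conjunctions and diamonds only; in particular, it has no variables. It is \emph{$\xi$-positive} if, in addition, all its indices are $\geq\xi$. The value of a positive formula $\chi$ in $X$ is denoted $\chi^X$.

Let $\Omega$ be an ordinal. Its \emph{derived topologies} are defined as in \cite{Bag19}: $\tau_0$ is the order topology, and $\tau_\xi$ is generated by $\tau_0$ and the sets $d_\eta A$, for $\eta<\xi$ and $A\subseteq\Omega$. Then $(\Omega,(\tau_\xi)_{\xi\in I})$ is a GLP$_I$-space, whose logic we denote $\Log_I(\Omega)$. Our question is:
\begin{itemize}
\item What is $\Log_I(\Omega)$, and when does it equal $\GLP_I$?
\end{itemize}

We use two consequences of $V=L$. One is the condensation lemma. The other is Jensen's global square principle (\cite{Jen72}; see \cite[Chapter VI]{Dev84}):
\begin{itemize}
\item[$(\Box)$] To each singular limit ordinal $\delta$ one can assign a club $C_\delta\subseteq\delta$ of order type less than $\delta$, so that every limit point $\gamma<\delta$ of $C_\delta$ is singular and satisfies $C_\gamma=C_\delta\cap\gamma$.
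\end{itemize}
We write $o(\delta)$ for the order type of $C_\delta$ and $\pi_\delta:o(\delta)\to C_\delta$ for its increasing enumeration. Limit ordinals are understood to be nonzero. Note that $\cf o(\delta)=\cf\delta$ and that, for limit $\beta<o(\delta)$,
\begin{equation}\label{e:sq}
o(\pi_\delta(\beta))=\beta\quad\text{and}\quad \pi_{\pi_\delta(\beta)}=\pi_\delta{\restriction}\beta .
\end{equation}

The idea of the proof comes from arithmetic. We regard a neighborhood of a cardinal $\kappa$ that avoids a set $A$ as a proof that $A$ is small. The constructible well-ordering tells us which of two such proofs comes first, and condensation shows that the answer is the same at almost all smaller cardinals. Recursion on the ordinals takes the place of the fixed point lemma. This lets us imitate the witness comparisons of Guaspari and Solovay \cite{GS79}, and their use in \cite{JJM91} to prove Solovay's completeness theorem \cite{Sol76}.

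Section~\ref{s:ord} collects the facts we need about ordinal spaces, and Section~\ref{s:cert} develops witness comparison. In Section~\ref{s:compl} we reduce completeness to a property of each topology taken separately (main lemma) and derive the theorems. The main lemma is proved in Sections~\ref{s:low} and~\ref{s:proof}.

\section{Ordinal spaces, filters and cofinalities}\label{s:ord}

Fix an uncountable limit cardinal $\Theta$ with its derived topologies. Let $\Reg$ be the set of uncountable regular cardinals below $\Theta$.

If $U$ is $\tau_\eta$-open and $\zeta\geq\eta$, then $U\cap d_\zeta A$ is the derived set of $U\cap A$ in the subspace $(U,\tau_\zeta)$. By induction, the topology $\tau_\eta$ on $U$ determines all the later topologies on $U$. In particular, each ordinal space $\Omega\leq\Theta$ is an open subspace of $\Theta$, and whether $\alpha\in d_\xi A$ depends only on $A\cap\alpha$.

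We say that $A$ is \emph{$\xi$-stationary in $\alpha$} if $\alpha\in d_\xi A$, and \emph{$\xi$-null in $\alpha$} otherwise. Let $F_\xi(\alpha)$ be the filter of all $U\subseteq\alpha$ such that $U\cup\{\alpha\}$ is a $\tau_\xi$-neighborhood of $\alpha$. It is improper iff $\alpha$ is $\tau_\xi$-isolated. A property holds for \emph{$\xi$-almost all} $\gamma<\alpha$ if it holds on a set in $F_\xi(\alpha)$.

\begin{lem}\label{l:filters}
\begin{enumr}
\item $F_\xi(\alpha)$ increases with $\xi$. For limit $\xi$, it equals $\bigcup_{\eta<\xi}F_\eta(\alpha)$.
\item $F_1(\alpha)$ is the club filter if $\cf\alpha>\omega$, and is improper otherwise.
\item For each $E$ and for $(\eta+1)$-almost all $\gamma<\alpha$, we have $\gamma\in d_\eta E$ iff $\alpha\in d_\eta E$.
\item If $\alpha\in d_\eta\Theta$, then $F_{\eta+1}(\alpha)$ is generated by the sets $\alpha\cap d_\eta E$, where $E\subseteq\alpha$ is $\eta$-stationary in $\alpha$.
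\end{enumr}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow directly from the definition of the topologies, and (iii) says that $d_\eta E$ is $\tau_{\eta+1}$-clopen. For (iv), a basic $\tau_{\eta+1}$-neighborhood of $\alpha$ has the form $U\cap d_\eta E_1\cap\dots\cap d_\eta E_m$, where $U$ is the intersection of an interval $(\beta,\alpha]$ with finitely many sets $d_\zeta B$, $\zeta<\eta$. Since $U$ is $\tau_\eta$-clopen and $\alpha$ is not $\tau_\eta$-isolated, $\alpha\in d_\eta U\subseteq U$. So $U$ can be replaced by $d_\eta U$.
\end{proof}

Call $A\subseteq\Theta$ \emph{invariant} if membership of $\alpha$ in $A$ depends only on $\cf\alpha$. Here $\cf 0=0$ and $\cf(\beta+1)=1$.

\begin{lem}\label{l:inv}
If $A$ is invariant and $\xi\geq1$, then $d_\xi A$ is invariant. Hence $\chi^\Theta$ is invariant for each $1$-positive formula $\chi$.
\end{lem}

\begin{proof}
No point of countable cofinality is in $d_\xi A$. Let $\cf\alpha=\kappa>\omega$, and let $\pi:\kappa+1\to\alpha+1$ be increasing and continuous with $\pi(\kappa)=\alpha$. Then $\pi$ maps the set $d_0(\kappa)$ of limit ordinals $\leq\kappa$ onto $d_0(\pi[\kappa])$. Both sets are $\tau_1$-open, and by Lemma~\ref{l:filters}(ii) the map is a $\tau_1$-homeomorphism between them. Hence it is a $\tau_\xi$-homeomorphism. It preserves cofinalities, so $\alpha\in d_\xi A$ iff $\kappa\in d_\xi A$.
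\end{proof}

The next lemma is standard. It allows us to disregard singular ordinals when $\xi\geq2$.

\begin{lem}\label{l:reg}
Assume $(\Box)$ and let $\kappa\in\Reg$.
\begin{enumr}
\item $d_1\Reg\subseteq\Reg$.
\item If $\kappa\notin d_1\Reg$, there is a stationary $S\subseteq\kappa$ with $\kappa\cap d_1S=\emptyset$. In particular, $\kappa$ is $\tau_2$-isolated.
\item $\Reg\cap\kappa\in F_2(\kappa)$.
\end{enumr}
\end{lem}

\begin{proof}
(i) If $\omega<\cf\alpha<\alpha$, take a club in $\alpha$ of order type $\cf\alpha$ lying above $\cf\alpha$. Its limit points are singular, so $\alpha\notin d_1\Reg$.

(ii) There is a club $D\subseteq\kappa$ of singular limit ordinals. By Fodor's lemma, $o(\delta)$ is constant on a stationary $S\subseteq D$. Suppose $\gamma\in\kappa\cap d_1S$. Then $\gamma\in D$ and $\cf\gamma>\omega$. By \eqref{e:sq}, at most one limit point of $C_\gamma$ lies in $S$, a contradiction.

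(iii) If $\kappa\in d_1\Reg$, then $d_1\Reg$ is a $\tau_2$-neighborhood of $\kappa$, and we apply (i). Otherwise $F_2(\kappa)$ is improper by (ii).
\end{proof}

\section{Certificates and witness comparison}\label{s:cert}

In this section we assume $V=L$. The canonical well-ordering of $L$ is denoted $<_L$.

\begin{lem}\label{l:cond}
Let $\kappa\in\Reg$ and $E\subseteq\kappa$. There is a sequence $(E_i)_{i<\kappa}$ with range $\{Y\subseteq\kappa:Y\leq_LE\}$ such that, for club many $\gamma<\kappa$,
\begin{enumr}
\item $\{Y\subseteq\gamma:Y\leq_LE\cap\gamma\}=\{E_i\cap\gamma:i<\gamma\}$;
\item if $i<\gamma$ and $E_i\cap\gamma=E\cap\gamma$, then $E_i=E$.
\end{enumr}
\end{lem}

\begin{proof}
As $E\in L_{\kappa^+}$, it has at most $\kappa$ predecessors. So a sequence $e=(E_i)_{i<\kappa}$ with the stated range exists, and $e\in L_{\kappa^+}$. For club many $\gamma<\kappa$ there is an $M\prec L_{\kappa^+}$ with $\kappa,E,e\in M$ and $M\cap\kappa=\gamma$. By condensation, $M$ collapses to some $L_\mu$. The collapse sends $\kappa$ to $\gamma$, $E$ to $E\cap\gamma$, and $e$ to $(E_i\cap\gamma)_{i<\gamma}$. By elementarity, (ii) holds, and (i) holds in $L_\mu$. Since $<_L$ is absolute for $L_\mu$ and $L_\mu$ is an initial segment of $<_L$, (i) holds in $L$.
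\end{proof}

\begin{defn}
Let $\kappa\in\Reg$ and $A\subseteq\Theta$. A \emph{certificate} for $A$ at $\kappa$ is a pair $(\eta,E)$ such that $E\subseteq\kappa$ is $\eta$-stationary in $\kappa$ and
\[A\cap\kappa\cap d_\eta E=\emptyset .\]
We call $\eta$ its \emph{level}. Pairs $(\eta,E)$ are ordered first by $\eta$ and then by $<_L$. Let $\nm A\kappa$ be the least certificate for $A$ at $\kappa$. If there is none, put $\nm A\kappa=\infty$, which is above all pairs.
\end{defn}

Note that $\nm A\kappa$ depends only on $A\cap\kappa$. A set with a certificate of level $\eta$ at $\kappa$ is $(\eta+1)$-null in $\kappa$.

What we need from the next proposition is part (iii). Parts (i) and (ii) are essentially known, since in $L$ these filters are indescribability filters \cite{BMS15,Bag19,BrW23}. We prove them because they are part of the same induction. The proof of (i) is modelled on the Friedman--Goldfarb--Harrington argument in arithmetic (see \cite{Vis05}).

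\begin{prop}\label{p:comp}
The following hold for every ordinal $\eta$ and every $\kappa\in\Reg$.
\begin{enumr}
\item Let $E_i$, $i<\kappa$, be $\eta$-stationary in $\kappa$. There is an $S\subseteq\kappa$, $\eta$-stationary in $\kappa$, such that each $\gamma\in\kappa\cap d_\eta S$ belongs to $d_\eta E_i$ for all $i<\gamma$.
\item $F_{\eta+1}(\kappa)$ is closed under diagonal intersections. Every set that is $(\eta+1)$-null in $\kappa$ has a certificate of level $\leq\eta$ at $\kappa$.
\item Suppose $\nm A\kappa=(\eta,E)\leq\nm B\kappa$. Then for $(\eta+1)$-almost all $\gamma<\kappa$, if $\gamma\in\Reg$ then
\[\nm A\gamma=(\eta,E\cap\gamma)\leq\nm B\gamma,\]
and the inequality is strict at $\gamma$ iff it is strict at $\kappa$.
\end{enumr}
\end{prop}

\begin{proof}
We use induction on $\eta$, for all $\kappa$ at once. If $\eta\geq1$, the induction hypothesis (ii) and Lemma~\ref{l:filters}(i) give, for all $\gamma\in\Reg$ and all $A$,
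\begin{equation}\label{e:null}
\text{$A$ is $\eta$-null in $\gamma$}\iff\text{$A$ has a certificate of level $<\eta$ at $\gamma$.}
\end{equation}

(i) If $\eta=0$, let $S$ be the diagonal intersection of the clubs $\kappa\cap d_0E_i$. Let $\eta\geq1$, and note that $F_\eta(\kappa)$ is proper. If $\kappa\notin d_1\Reg$, then by Lemma~\ref{l:reg}(ii) we have $\eta=1$, and the set $S$ of that lemma is as required. So assume $\kappa\in d_1\Reg$. Then $\Reg$ is $\eta$-stationary in $\kappa$; for $\eta\geq2$ this follows from Lemma~\ref{l:reg}(iii). Define $S\subseteq\Reg\cap\kappa$ by recursion on $\gamma\in\Reg\cap\kappa$:
\[\gamma\in S\iff \nm{S}\gamma<\nm{E_i}\gamma\ \text{ for all } i<\gamma .\]
This is legitimate, since the right-hand side involves only $S\cap\gamma$.

Suppose $S$ is $\eta$-null in $\kappa$. By \eqref{e:null}, $\nm S\kappa$ has some level $\zeta<\eta$, and $\nm S\kappa<\nm{E_i}\kappa$ for each $i$. By (iii) for $\zeta$, there are $U_i\in F_{\zeta+1}(\kappa)$ such that $\nm S\gamma<\nm{E_i}\gamma$ for all $\gamma\in U_i\cap\Reg$. By (ii) for $\zeta$, the diagonal intersection $U$ of the $U_i$ lies in $F_{\zeta+1}(\kappa)\subseteq F_\eta(\kappa)$. But $U\cap\Reg\subseteq S$, so $\Reg$ is $\eta$-null in $\kappa$, a contradiction. Thus $S$ is $\eta$-stationary in $\kappa$.

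Now let $\gamma\in\kappa\cap d_\eta S$. By Lemma~\ref{l:reg}(i), $\gamma\in\Reg$. Suppose $E_i$ is $\eta$-null in $\gamma$ for some $i<\gamma$. By \eqref{e:null}, $\nm{E_i}\gamma$ has some level $\zeta<\eta$, and $\nm{E_i}\gamma<\nm S\gamma$. By (iii) for $\zeta$, for $\eta$-almost all $\delta<\gamma$ we have $\delta>i$ and either $\delta\notin\Reg$ or $\nm{E_i}\delta<\nm S\delta$. No such $\delta$ is in $S$. This contradicts $\gamma\in d_\eta S$.

\smallskip
(ii) If $\kappa\notin d_\eta\Theta$, then $\eta\geq1$, the filter is improper, and \eqref{e:null} provides the certificates. Let $\kappa\in d_\eta\Theta$. Apply (i) to finitely many sets, listed at the finite indices. Since all points of $d_\eta S$ are infinite, Lemma~\ref{l:filters}(iv) shows that every member of $F_{\eta+1}(\kappa)$ contains a single set $\kappa\cap d_\eta S$ with $S\subseteq\kappa$ $\eta$-stationary in $\kappa$. This gives the certificates. A second application of (i) gives closure under diagonal intersections.

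\smallskip
(iii) Let $(E_i)_{i<\kappa}$ be given by Lemma~\ref{l:cond} for $E$. We claim that $(\eta+1)$-almost all $\gamma<\kappa$, if they are in $\Reg$, have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The conclusions of Lemma~\ref{l:cond} hold at $\gamma$.
\item $B$ has no certificate of level $<\eta$ at $\gamma$.
\item For each $i<\gamma$, the pair $(\eta,E_i\cap\gamma)$ is a certificate for $B$ at $\gamma$ iff $(\eta,E_i)$ is a certificate for $B$ at $\kappa$.
\end{enumerate}
Property (a) holds on a club. Property (b) is vacuous for $\eta=0$. For $\eta\geq1$, the set $B$ is $\eta$-stationary in $\kappa$ by \eqref{e:null}, and (b) holds on $\kappa\cap d_\eta B\in F_{\eta+1}(\kappa)$.

For (c), fix $i$. By Lemma~\ref{l:filters}(iii), for $(\eta+1)$-almost all $\gamma$ the set $E_i$ is $\eta$-stationary in $\gamma$ iff it is so in $\kappa$. For all large $\gamma$, the set $B\cap\gamma\cap d_\eta E_i$ is empty iff $B\cap\kappa\cap d_\eta E_i$ is. So the equivalence in (c) holds for this $i$ on a set in $F_{\eta+1}(\kappa)$. By (ii) we may take the diagonal intersection of these sets.

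Let $\gamma\in\Reg$ satisfy (a)--(c). The certificates for $B$ at $\gamma$ that are $\leq(\eta,E\cap\gamma)$ are exactly the pairs $(\eta,E_i\cap\gamma)$ such that $i<\gamma$ and $(\eta,E_i)$ is a certificate for $B$ at $\kappa$. If $\nm B\kappa>(\eta,E)$, there are no such pairs, so $\nm B\gamma>(\eta,E\cap\gamma)$. If $\nm B\kappa=(\eta,E)$, they are the pairs with $E_i=E$, and by (a) there is such an $i<\gamma$. So $\nm B\gamma=(\eta,E\cap\gamma)$. The same argument with $A$ in place of $B$ gives $\nm A\gamma=(\eta,E\cap\gamma)$ for $(\eta+1)$-almost all regular $\gamma$.
\end{proof}

In particular, \eqref{e:null} holds for all $\eta\geq1$.

\section{Ordinal completeness of GLP}\label{s:compl}

We now isolate the property of a topology that is responsible for completeness.

\begin{defn}
Let $(X,\tau)$ be a scattered space with derived set operator $d$, and let $A_1,\dots,A_m\subseteq X$, where $m\geq1$. A \emph{splitting} of $A_1,\dots,A_m$ is a sequence of pairwise disjoint open sets $P_1,\dots,P_m$ such that, for each $i$,
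\begin{itemize}
\item[$(s_1)$] $P_i\cap dA_i=\emptyset$;
\item[$(s_2)$] every point outside $P_1\cup\dots\cup P_m$ belongs to $d(P_i\cap A_i)$.
\end{itemize}
A GLP$_I$-space $X$ is \emph{splittable} if, for each $\xi\in I$ and all $\xi$-positive formulas $\chi_1,\dots,\chi_m$, the sets $\chi_1^X,\dots,\chi_m^X$ have a splitting in $(X,\tau_\xi)$.
\end{defn}

By $(s_1)$ and $(s_2)$, the sets $P_i$ partition the complement of $dA_1\cap\dots\cap dA_m$. Also, a splitting restricts to a splitting on any open subspace.

The next theorem is proved in $\ZFC$. The trees in its proof are a version of Beklemishev's $\mathbf J$-trees \cite{Bek10}, and Lemma~\ref{l:morph} corresponds to the $J_n$-morphism conditions of \cite{BG13}.

\begin{thm}\label{t:split}
If $X$ is a splittable GLP$_I$-space, then
\[\Log(X)=\GLP_I+\{\neg\chi:\chi\text{ is positive and }\chi^X=\emptyset\}.\]
\end{thm}

\begin{proof}
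Let $\mathbf G$ be the logic on the right. Clearly $\mathbf G\subseteq\Log(X)$. Let $\phi$ be $\mathbf G$-consistent. We find a valuation $v$ on $X$ with $v(\phi)\neq\emptyset$. Fix a finite nonempty $J\subseteq I$ containing all indices of $\phi$. Below, $\xi$ and $\eta$ range over $J$.

For maximal $\mathbf G$-consistent sets $\Gamma,\Delta$, write $\Gamma R_\xi\Delta$ if $\theta\in\Delta$ implies $\la\xi\ra\theta\in\Gamma$. The axioms yield the usual properties of the canonical model:
\begin{itemize}
\item[$(c_1)$] $R_\xi$ is transitive, and $R_\xi\subseteq R_\eta$ for $\eta<\xi$;
\item[$(c_2)$] if $\Gamma R_\xi\Delta$ and $\eta<\xi$, then $\Gamma$ and $\Delta$ contain the same formulas $\la\eta\ra\theta$;
\item[$(c_3)$] if $\la\xi\ra\theta\in\Gamma$, there is a $\Delta$ with $\Gamma R_\xi\Delta$, $\theta\in\Delta$ and $\la\xi\ra\theta\notin\Delta$.
\end{itemize}

\emph{The tree.} We build a tree $T$ whose nodes $t$ carry an index $\ell(t)\in J$ and a maximal $\mathbf G$-consistent set $\Gamma_t$. The root $a$ has $\ell(a)=\min J$ and $\phi\in\Gamma_a$. Given a node $t$, for each subformula $\la\xi\ra\theta$ of $\phi$ with $\xi\geq\ell(t)$ and $\la\xi\ra\theta\in\Gamma_t$ we add a child $u$ with $\ell(u)=\xi$, choosing $\Gamma_u$ by $(c_3)$.

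Indices do not decrease along a branch. If $\la\xi\ra\theta$ was used to create $u$, then it is absent from $\Gamma_u$, and by transitivity it is absent at all descendants of $u$ of index $\xi$. So no subformula is used twice on a branch, and $T$ is finite.

Starting from the leaves, define
\[\chi_t:=\bigwedge\{\la\ell(u)\ra\chi_u: u\text{ is a child of }t\},\qquad A_t:=\chi_t^X,\]
the empty conjunction being $\top$. By induction, $\chi_t$ is $\ell(t)$-positive and $\chi_t\in\Gamma_t$. In particular $\neg\chi_a\notin\mathbf G$, so $A_a\neq\emptyset$.

\smallskip
\emph{The map.} For a node $t$ and an index $\xi$, let $D_{t,\xi}$ be the intersection of the sets $d_\xi A_u$ over the children $u$ of $t$ of index $\xi$. If there are no such children, put $D_{t,\xi}=X$. Otherwise, choose a splitting $(P_u)$ of these sets $A_u$ in $(X,\tau_\xi)$. Thus $A_t=\bigcap_\xi D_{t,\xi}$, and the sets $P_u$, for the children of index $\xi$, partition $X\setminus D_{t,\xi}$. Put $Y_a:=X$ and, for a child $u$ of $t$,
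\[Y_u:=Y_t\cap P_u\cap\bigcap_{\eta<\ell(u)}D_{t,\eta}.\]
By induction, $Y_t$ is $\tau_{\ell(t)}$-open.

If $x\in Y_t\setminus A_t$, consider the least $\xi$ with $x\notin D_{t,\xi}$. We see that $x\in Y_u$ for exactly one child $u$ of $t$, and that $\ell(u)=\xi$. So $Y_t$ is the disjoint union of $Y_t\cap A_t$ and the sets $Y_u$ of the children. Hence there is a map $f:X\to T$ with $f^{-1}(t)=Y_t\cap A_t$, and $Y_t$ is the preimage of the subtree with root $t$.

Let $Z:=X\setminus d_{\ell(a)}A_a$. This set is $\tau_\xi$-open for all $\xi\in J$.

\begin{lem}\label{l:morph}
Let $x\in Z$ and $\xi\in J$, and let $w$ be the last node of index $\leq\xi$ on the path from $a$ to $f(x)$. Then
\begin{enumr}
\item $x\in d_\xi f^{-1}(u)$, for each child $u$ of $w$ of index $\xi$;
\item some punctured $\tau_\xi$-neighborhood of $x$ is covered by the sets $Y_u$, where $u$ is a child of $w$ of index $\geq\xi$.
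\end{enumr}
\end{lem}

\begin{proof}
We have $x\in Y_w$, and either $x\in A_w$ or $x\in Y_u$ for a child $u$ of $w$ of index $>\xi$. In both cases $x\in D_{w,\eta}$ for all $\eta\leq\xi$. Hence $U:=Y_w\cap\bigcap_{\eta<\xi}D_{w,\eta}$ is a $\tau_\xi$-open neighborhood of $x$.

(i) Since $x\in D_{w,\xi}$, condition $(s_2)$ gives $x\in d_\xi(P_u\cap A_u)$. Therefore $x\in d_\xi(U\cap P_u\cap A_u)$, and $U\cap P_u\cap A_u=f^{-1}(u)$.

(ii) We have $x\notin d_{\ell(w)}A_w$. For $w=a$ this holds because $x\in Z$, and for $w\neq a$ it follows from $x\in P_w$ and $(s_1)$. So $x\notin d_\xi A_w$, and $U\setminus A_w$ contains a punctured $\tau_\xi$-neighborhood of $x$. Each point of $U\setminus A_w$ lies in $Y_u$ for a child $u$ of $w$ of index $\geq\xi$.
\end{proof}

\emph{The valuation.} Put $v(p):=\{x:p\in\Gamma_{f(x)}\}$. We show by induction on the subformulas $\psi$ of $\phi$ that, for all $x\in Z$,
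\[x\in v(\psi)\iff\psi\in\Gamma_{f(x)}.\]
Only the case $\psi=\la\xi\ra\theta$ needs an argument. Let $B:=\{y\in X:\theta\in\Gamma_{f(y)}\}$. Since $Z$ is open, the induction hypothesis shows that $x\in v(\psi)$ iff $x\in d_\xi B$. Take $w$ as in Lemma~\ref{l:morph}. By $(c_2)$, $\psi\in\Gamma_{f(x)}$ iff $\psi\in\Gamma_w$.

If $\psi\in\Gamma_w$, then $w$ has a child $u$ of index $\xi$ with $\theta\in\Gamma_u$. So $x\in d_\xi B$ by Lemma~\ref{l:morph}(i). Suppose $\psi\notin\Gamma_w$. By $(c_1)$, $\Gamma_wR_\xi\Gamma_{f(y)}$ for all $y$ in the punctured neighborhood of Lemma~\ref{l:morph}(ii). None of these $y$ is in $B$, so $x\notin d_\xi B$. This completes the induction.

Finally, the nonempty set $A_a$ has a $\tau_{\ell(a)}$-isolated point $x$. Then $x\in Z$ and $f(x)=a$, so $x\in v(\phi)$.
\end{proof}

The following lemma is proved in the last two sections.

\begin{lem}[main]\label{l:main}
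Assume $V=L$. For all $\Omega$ and $I$, the ordinal space $(\Omega,(\tau_\xi)_{\xi\in I})$ is splittable.
\end{lem}

\begin{thm}\label{t:main}
Assume $V=L$. Let $\Omega$ be an ordinal and $I$ a nonempty set of ordinals.
\begin{enumr}
\item $\Log_I(\Omega)=\GLP_I+\{\neg\chi:\chi\text{ is positive and }\chi^\Omega=\emptyset\}$.
\item $\Log_I(\Omega)=\GLP_I$ iff $d_\xi^m\Omega\neq\emptyset$ for all $\xi\in I$ and $m<\omega$. Here $d_\xi^m$ is the $m$-th iterate of $d_\xi$ in the space $\Omega$.
\item If $I$ has no greatest element, then $\Log_I(\Omega)=\GLP_I$ iff $\tau_\xi$ is non-discrete on $\Omega$ for each $\xi\in I$.
\end{enumr}
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{t:split} and Lemma~\ref{l:main}. For the rest, note that in any GLP-space $X$
\begin{equation}\label{e:rank}
d_\zeta X\subseteq d_\xi^mX,\quad\text{for $\xi<\zeta$ and $m<\omega$.}
\end{equation}
Indeed, $d_\xi^mX$ is $\tau_\zeta$-open. So if it contains $d_\zeta X$, then $d_\zeta X\subseteq d_\zeta d_\xi^mX\subseteq d_\xi^{m+1}X$.

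(ii) Let $\chi$ be positive, of modal depth $\leq m$, with all indices $\leq\xi$. Induction on $\chi$ gives $d_\xi^m\Omega\subseteq\chi^\Omega$. So under the stated condition no axioms are added in (i).

Conversely, if $d_\xi^m\Omega=\emptyset$, then $[\xi]^m\bot\in\Log_I(\Omega)$. This formula is not provable in $\GLP_I$. Otherwise, renaming the finitely many indices in its derivation, we would get $\GLP\vdash[n]^m\bot$ for some $n$. By \eqref{e:rank}, this contradicts the existence of a GLP-space with all topologies non-discrete \cite[Section 5]{BG13}.

Part (iii) follows from (ii) and \eqref{e:rank}.
\end{proof}

To express this in terms of large cardinals, we use a theorem of Bagaria, Magidor and Sakai \cite{BMS15}, in the topological form given in \cite{Bag19}: \emph{if $V=L$ and $1\leq n<\omega$, then a regular cardinal is a limit point of $\tau_{n+1}$ iff it is $\Pi^1_n$-indescribable.} By Lemma~\ref{l:inv}, if $\alpha$ is a limit point of $\tau_{n+1}$, then so is $\cf\alpha$. We obtain the completeness theorem.

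\begin{thm}\label{t:glp}
Assume $V=L$. For an ordinal $\Omega$ the following are equivalent:
\begin{enumr}
\item $\GLP$ is the logic of $(\Omega,\tau_0,\tau_1,\dots)$;
\item none of the topologies $\tau_n$, $n<\omega$, is discrete on $\Omega$;
\item for each $n$ there is a $\Pi^1_n$-indescribable cardinal below $\Omega$.
\end{enumr}
\end{thm}

Similarly, by \eqref{e:rank}, one $\Pi^1_n$-indescribable cardinal below $\Omega$ ($n\geq1$) gives $\Log_I(\Omega)=\GLP_I$ for every nonempty $I\subseteq\{0,\dots,n\}$. For example, in $L$ the logic $\GL$ is complete for the Mahlo topology on any ordinal above a $\Pi^1_2$-indescribable cardinal.

When completeness fails, one additional axiom suffices. A \emph{worm} is a formula $\la\xi_1\ra\dots\la\xi_k\ra\top$, where $k\geq0$. Let $\Lambda>0$ be an ordinal. It is known \cite{Bek05,BFJ14} that in $\GLP_\Lambda$ a conjunction of worms is equivalent to a worm, and that the worms, taken up to provable equivalence, are well-ordered by
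\[W<W'\iff\GLP_\Lambda\vdash W'\to\la0\ra W.\]

\begin{cor}
Assume $V=L$. If every worm holds at some point of $\Omega$, then $\Log_\Lambda(\Omega)=\GLP_\Lambda$. Otherwise $\Log_\Lambda(\Omega)=\GLP_\Lambda+\neg W$, where $W$ is the least worm with $W^\Omega=\emptyset$.
\end{cor}

\begin{proof}
Every positive formula is equivalent to a worm. If $W<W'$, then $\neg W'$ follows from $\neg W$ by necessitation. Now apply Theorem~\ref{t:main}(i).
\end{proof}

\begin{rem}
Indescribable cardinals remain indescribable in $L$. So the ordinal completeness of $\GLP$ is consistent relative to the existence of a $\Pi^1_n$-indescribable cardinal for each $n$. We do not know whether this is its exact consistency strength.

Unlike the theorem of \cite{BG13}, Theorem~\ref{t:main} cannot be proved in $\ZFC$, if a Mahlo cardinal is consistent: in Blass's model \cite{Bla90}, part (ii) fails for $I=\{1\}$ and $\Omega=\aleph_\omega$. The proof uses $V=L$ only through $(\Box)$ and Lemma~\ref{l:cond}.
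\end{rem}

\section{Splitting the order and club topologies}\label{s:low}

We return to the space $\Theta$ of Section~\ref{s:ord}. For $\tau_0$, witness comparison needs no special hypothesis: a bound for a set serves as its certificate.

\begin{lem}\label{l:zero}
Any sets $A_1,\dots,A_m\subseteq\Theta$ have a splitting in $(\Theta,\tau_0)$.
\end{lem}

\begin{proof}
We define the sets $P_j$ by recursion. At stage $\alpha$ let
\[b_j(\alpha):=\sup\{\gamma+1:\gamma\in P_j\cap A_j\cap\alpha\}.\]
If $\alpha$ is a limit ordinal and $b_j(\alpha)=\alpha$ for all $j$, put $\alpha$ in none of the sets. Otherwise put it in $P_i$, where $i$ is the first index at which $b_i(\alpha)$ is minimal. Condition $(s_2)$ is immediate.

Non-limit ordinals are isolated, so let $\alpha\in P_i$ be a limit ordinal. Then $b_i(\alpha)<\alpha$. For all large $\gamma<\alpha$ and each $j$, we have $b_j(\gamma)=b_j(\alpha)<\gamma$ if $b_j(\alpha)<\alpha$, and $b_j(\gamma)>b_i(\alpha)$ otherwise. Hence all large $\gamma<\alpha$ are in $P_i$, which shows that $P_i$ is open. As $P_i\cap A_i$ is bounded in $\alpha$, so is $A_i$. This gives $(s_1)$.
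\end{proof}

Certificates were compared only at regular cardinals, whereas the club topology cannot ignore singular ordinals. Here we use $(\Box)$ instead, as Blass \cite{Bla90} and Beklemishev \cite{Bek11} do. Let $\lambda_1,\dots,\lambda_m<\Theta$ be infinite regular cardinals, not necessarily distinct. Put $\lambda:=\max_i\lambda_i$, $\mu:=\lambda^+$ and
\[S_i:=\{\alpha<\Theta:\cf\alpha=\lambda_i\}.\]

\begin{lem}\label{l:mu}
Assume $(\Box)$. There is a partition of $\mu$ into $\tau_1$-open sets $Q_1,\dots,Q_m$ such that the points of $Q_i$ have cofinality $\leq\lambda_i$, and $Q_i\cap S_i$ is stationary in $\mu$.
\end{lem}

\begin{proof}
All limit ordinals in $(\lambda,\mu)$ are singular. By Fodor's lemma, there is a stationary $B_i\subseteq S_i\cap(\lambda,\mu)$ on which $o(\delta)$ has a constant value $\theta_i<\mu$. Note that $\cf\theta_i=\lambda_i$.

We claim that for some $\nu_i<\theta_i$ there are unboundedly many $\rho<\mu$ such that
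\[B_i(\rho):=\{\delta\in B_i:\pi_\delta(\nu_i)=\rho\}\]
is stationary. Otherwise, by Fodor's lemma, for each $\nu<\theta_i$ there is a $b_\nu<\mu$ such that $\{\delta\in B_i:\pi_\delta(\nu)\geq b_\nu\}$ is nonstationary. As $\theta_i<\mu$, some $\delta\in B_i$ above $\sup_\nu b_\nu$ lies in none of these sets. Then $C_\delta$ is bounded in $\delta$, a contradiction.

Renumber so that $\nu_1\geq\dots\geq\nu_m$, and choose $\rho_1<\dots<\rho_m$ with each $B_i(\rho_i)$ stationary. Take a club in $\theta_i$ of order type $\lambda_i$ lying above $\nu_i$, and let $K_i$ be its $\tau_0$-derived set. Then $K_i$ is $\tau_1$-clopen, $\theta_i\in K_i\subseteq(\nu_i,\theta_i]$, and the points of $K_i$ have cofinality $\leq\lambda_i$. Put
\[Q_i':=\{\delta\in(\lambda,\mu):\delta\text{ is a limit},\ o(\delta)\in K_i,\ \pi_\delta(\nu_i)=\rho_i\}.\]
This set contains $B_i(\rho_i)$, and its points have cofinality $\leq\lambda_i$. If $i<j$ and $\delta\in Q'_i\cap Q'_j$, then $\rho_j=\pi_\delta(\nu_j)\leq\pi_\delta(\nu_i)=\rho_i$, which is false. So the sets $Q_i'$ are disjoint.

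Each $Q'_i$ is $\tau_1$-clopen in $\mu$. It suffices to check this at points $\delta\in(\lambda,\mu)$ of uncountable cofinality. For club many $\beta<o(\delta)$, the ordinal $\beta$ is a limit, $\pi_\delta(\beta)>\lambda$, and $\beta\in K_i$ iff $o(\delta)\in K_i$. For such $\beta$, \eqref{e:sq} shows that $\pi_\delta(\beta)\in Q'_i$ iff $\delta\in Q'_i$.

To obtain the sets $Q_i$, add the $\tau_1$-open set $\mu\setminus\bigcup_jQ'_j$ to one $Q'_i$ with $\lambda_i=\lambda$, and leave the others unchanged.
\end{proof}

\begin{lem}\label{l:one}
Assume $(\Box)$. Any invariant sets $A_1,\dots,A_m\subseteq\Theta$ have a splitting in $(\Theta,\tau_1)$.
\end{lem}

\begin{proof}
If some $A_i$ contains no limit ordinal, then $d_1A_i=\emptyset$. In this case take $P_i=\Theta$ and let the other sets be empty. Otherwise, let $\lambda_i$ be the least infinite regular cardinal in $A_i$, so that $S_i\subseteq A_i$. Take the sets $Q_i$ of Lemma~\ref{l:mu}.

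We partition $\{\alpha<\Theta:\cf\alpha\leq\lambda\}$ into sets $P_i$ by recursion. Below $\mu$, let $P_i$ agree with $Q_i$. Put the successor ordinals above $\mu$ in $P_1$. A limit ordinal $\alpha>\mu$ with $\cf\alpha\leq\lambda$ is singular, and we put it in the set that contains $o(\alpha)$. Then the points of $P_i$ have cofinality $\leq\lambda_i$, and for every singular limit $\alpha>\mu$
\begin{equation}\label{e:pull}
\alpha\in P_i\iff o(\alpha)\in P_i .
\end{equation}
(If $\cf\alpha>\lambda$, both sides are false.) We prove by induction on $\alpha$, for $\cf\alpha>\omega$:
\begin{enumerate}[label=(\alph*)]
\item if $\alpha\in P_i$, then $P_i$ contains a club of $\alpha$;
\item if $\cf\alpha>\lambda$, then $P_i\cap S_i$ is stationary in $\alpha$.
\end{enumerate}
For $\alpha\leq\mu$ this is Lemma~\ref{l:mu}.

Let $\alpha>\mu$ be singular. For all large limit $\beta<o(\alpha)$ we have $\pi_\alpha(\beta)>\mu$. By \eqref{e:sq} and \eqref{e:pull}, $\pi_\alpha(\beta)\in P_i$ iff $\beta\in P_i$, and these two ordinals have the same cofinality. So (a) and (b) pass from $o(\alpha)$ to $\alpha$.

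Let $\alpha>\mu$ be regular. Then (a) is vacuous. Any club $C\subseteq\alpha$ has a limit point $\beta<\alpha$ of cofinality $\mu$. By (b) for $\beta$, the club $C\cap\beta$ meets $P_i\cap S_i$. This completes the induction.

By (a) the sets $P_i$ are $\tau_1$-open, and (b) gives $(s_2)$. For $(s_1)$, let $\alpha\in P_i$ have uncountable cofinality, and take a club in $\alpha$ of order type $\cf\alpha\leq\lambda_i$. Its limit points below $\alpha$ have infinite cofinality less than $\lambda_i$, so they are not in $A_i$. Hence $\alpha\notin d_1A_i$.
\end{proof}

\section{Proof of main lemma}\label{s:proof}

It remains to treat the higher topologies, for which we use Section~\ref{s:cert}.

\begin{lem}\label{l:high}
Assume $V=L$ and let $\xi\geq2$. Any invariant sets $A_1,\dots,A_m\subseteq\Theta$ have a splitting in $(\Theta,\tau_\xi)$.
\end{lem}

\begin{proof}
We define disjoint sets $H_1,\dots,H_m\subseteq\Reg$ by recursion on $\kappa\in\Reg$. Consider
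\[\nm{H_1\cap A_1}\kappa,\ \dots,\ \nm{H_m\cap A_m}\kappa ,\]
which depend only on the sets $H_j\cap\kappa$. If none of them is a certificate of level $<\xi$, put $\kappa$ in none of the sets. Otherwise put it in $H_i$, where $i$ is the first index at which the minimum is attained. Let
\[P_1:=\{\alpha:\cf\alpha\in H_1\text{ or }\cf\alpha\leq\omega\},\qquad P_i:=\{\alpha:\cf\alpha\in H_i\}\quad(i>1).\]
These sets are disjoint and invariant, and $P_i\cap\Reg=H_i$. We must show, for each $\alpha$ and $i$:
\begin{enumerate}[label=(\alph*)]
\item if $\alpha\in P_i$, then $\Theta\setminus P_i$ and $A_i$ are $\xi$-null in $\alpha$;
\item if $\alpha\notin\bigcup_jP_j$, then $P_i\cap A_i$ is $\xi$-stationary in $\alpha$.
\end{enumerate}
Points of countable cofinality are $\tau_\xi$-isolated and lie in $P_1$, so they satisfy both statements. All the sets involved are invariant. By Lemma~\ref{l:inv}, we may therefore assume that $\alpha=\kappa\in\Reg$.

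(a) Let $\kappa\in H_i$. Then $\nm{H_i\cap A_i}\kappa$ has some level $\eta<\xi$. It is at most $\nm{H_j\cap A_j}\kappa$ for all $j$, and strictly less for $j<i$. By Lemma~\ref{l:reg}(iii), $\xi$-almost all $\gamma<\kappa$ are in $\Reg$. By Proposition~\ref{p:comp}(iii), the level $\eta$ and these finitely many inequalities persist at $\xi$-almost all $\gamma<\kappa$. Every such $\gamma$ is in $H_i$. So $\Theta\setminus H_i$, and with it $\Theta\setminus P_i$, is $\xi$-null in $\kappa$. The set $H_i\cap A_i$ is also $\xi$-null in $\kappa$, because it has a certificate of level $<\xi$. Hence so is $A_i$.

(b) If $\kappa$ is in none of the $H_j$, then $H_i\cap A_i$ has no certificate of level $<\xi$ at $\kappa$. By \eqref{e:null}, it is $\xi$-stationary in $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Choose an uncountable limit cardinal $\Theta\geq\Omega$. Let $\xi\in I$, and let $\chi_1,\dots,\chi_m$ be $\xi$-positive. If $\xi\geq1$, the sets $\chi_i^\Theta$ are invariant by Lemma~\ref{l:inv}. So they have a splitting in $(\Theta,\tau_\xi)$, by Lemma~\ref{l:zero} for $\xi=0$, by Lemma~\ref{l:one} for $\xi=1$, and by Lemma~\ref{l:high} for $\xi\geq2$. Since $\Omega$ is an open subspace of $\Theta$, we have $\chi_i^\Omega=\chi_i^\Theta\cap\Omega$, and the splitting restricts to $\Omega$.
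\end{proof}

This completes the proof of Theorems~\ref{t:main} and~\ref{t:glp}.

\begin{thebibliography}{99}\small

\bibitem{Aba85} M.~Abashidze. Ordinal completeness of the G\"odel--L\"ob modal system. In \emph{Intensional Logics and the Logical Structure of Theories} (Telavi, 1985), Tbilisi, 1988. In Russian.

\bibitem{Agu23} J.~P. Aguilera. A topological completeness theorem for transfinite provability logic. \emph{Arch. Math. Logic} 62, 2023. arXiv:1609.03074.

\bibitem{Bag19} J.~Bagaria. Derived topologies on ordinals and stationary reflection. \emph{Trans. Amer. Math. Soc.} 371:1981--2002, 2019.

\bibitem{BMS15} J.~Bagaria, M.~Magidor and H.~Sakai. Reflection and indescribability in the constructible universe. \emph{Israel J. Math.} 208:1--11, 2015.

\bibitem{Bek05} L.~Beklemishev. Veblen hierarchy in the context of provability algebras. In \emph{Logic, Methodology and Philosophy of Science, Proceedings of the Twelfth International Congress}, London, 2005.

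\bibitem{Bek10} L.~Beklemishev. Kripke semantics for provability logic GLP. \emph{Ann. Pure Appl. Logic} 161:756--774, 2010.

\bibitem{Bek11} L.~Beklemishev. Ordinal completeness of bimodal provability logic GLB. In \emph{Logic, Language, and Computation}, Springer, 2011.

\bibitem{BFJ14} L.~Beklemishev, D.~Fern\'andez-Duque and J.~Joosten. On provability logics with linearly ordered modalities. \emph{Studia Logica} 102:541--566, 2014.

\bibitem{BG13} L.~Beklemishev and D.~Gabelaia. Topological completeness of the provability logic GLP. \emph{Ann. Pure Appl. Logic} 164:1201--1223, 2013. arXiv:1106.5693.

\bibitem{BG14} L.~Beklemishev and D.~Gabelaia. Topological interpretations of provability logic. In \emph{Leo Esakia on Duality in Modal and Intuitionistic Logics}, Springer, 2014. arXiv:1210.7317.

\bibitem{BW24} L.~Beklemishev and Y.~Wang. Periodic frames. arXiv:2407.10190, 2024.

\bibitem{Bla90} A.~Blass. Infinitary combinatorics and modal logic. \emph{J. Symbolic Logic} 55:761--778, 1990.

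\bibitem{BrW23} H.~Brickhill and P.~D. Welch. Generalisations of stationarity, closed and unboundedness, and of Jensen's $\Box$. \emph{Ann. Pure Appl. Logic} 174:103272, 2023.

\bibitem{Dev84} K.~Devlin. \emph{Constructibility}. Springer, 1984.

\bibitem{Fer14} D.~Fern\'andez-Duque. The polytopologies of transfinite provability logic. \emph{Arch. Math. Logic} 53:385--431, 2014.

\bibitem{Gol26} M.~Golshani. Completeness of the G\"odel--L\"ob provability logic for finite derived ordinal topologies. arXiv:2609.29708, 2026. Also listed as \emph{Completeness of GL and GLP for the natural derived topologies on ordinals}.

\bibitem{GS79} D.~Guaspari and R.~Solovay. Rosser sentences. \emph{Ann. Math. Logic} 16:81--99, 1979.

\bibitem{Jap88} G.~Japaridze. The polymodal logic of provability. In \emph{Intensional Logics and the Logical Structure of Theories} (Telavi, 1985), Tbilisi, 1988. In Russian.

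\bibitem{Jen72} R.~Jensen. The fine structure of the constructible hierarchy. \emph{Ann. Math. Logic} 4:229--308, 1972.

\bibitem{JJM91} D.~de Jongh, M.~Jumelet and F.~Montagna. On the proof of Solovay's theorem. \emph{Studia Logica} 50:51--69, 1991.

\bibitem{Sha20} D.~Shamkanov. Global neighbourhood completeness of the provability logic GLP. In \emph{Advances in Modal Logic} 13, 2020.

\bibitem{Sol76} R.~Solovay. Provability interpretations of modal logic. \emph{Israel J. Math.} 25:287--304, 1976.

\bibitem{Vis05} A.~Visser. Faith \& Falsity. \emph{Ann. Pure Appl. Logic} 131:103--131, 2005.

\end{thebibliography}

\end{document}
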